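# Two barriers for Maronna's estimator: a short proof of the Couillet–Pascal–Silverstein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couillet, Pascal and Silverstein proved that, for elliptical samples whose number is proportional to their dimension, Maronna's M-estimator of scatter is asymptotically equal in spectral norm to an explicit weighted sample covariance matrix. We give a short, self-contained proof. Moving the scalar parameter of that matrix slightly up or down produces a subsolution and a supersolution of Maronna's equation, and the estimator is trapped between them. This gives existence and the approximation together, using only elementary Gaussian tail bounds. The proof also removes the tail hypothesis and the moment hypothesis of the original theorem.

## 1. Introduction

### 1.1 The theorem

We work over $\mathbb K=\mathbb R$ or $\mathbb C$. We write $\preceq$ for the usual order on Hermitian matrices and $\|\cdot\|$ for the spectral norm.

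Fix $0<c_-<c_+<1$. Fix a continuous non-increasing function $u:[0,\infty)\to(0,\infty)$ such that $\phi(x)=xu(x)$ is strictly increasing, with limit $\phi_\infty\in(1,1/c_+)$. Let $c=N/n\in[c_-,c_+]$, and consider the samples

$$x_i=\sqrt{\tau_i}\,A_Ny_i\in\mathbb K^N,\qquad 1\le i\le n.$$

Here $A_N$ is a deterministic $N\times\bar N$ matrix with $\bar N\ge N$ and $C_N=A_NA_N^*\succ0$. The $y_i$ are independent and uniform on the sphere of radius $\sqrt{\bar N}$ in $\mathbb K^{\bar N}$. The family of scalars $\tau_i\ge0$ is independent of the family $(y_i)$, and $\nu_n=\frac1n\sum_i\delta_{\tau_i}$ is its empirical measure.

Maronna's estimator [5] is the solution of

$$Z=T(Z),\qquad T(Z)=\frac1n\sum_{i=1}^n u\Big(\frac1N x_i^*Z^{-1}x_i\Big)x_ix_i^*. \tag{1}$$

Any solution is invertible and is a positive combination of the $x_ix_i^*$, so it is positive definite.

The function $g(x)=x/(1-c\phi(x))$ is an increasing homeomorphism of $[0,\infty)$. Put $h=g^{-1}$, $v=u\circ h$ and $\psi(s)=sv(s)$. For $t>0$ define

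$$S(t)=\frac1n\sum_{i=1}^n v(\tau_it)\,x_ix_i^*,\qquad F(t)=\frac1n\sum_{i=1}^n\frac{\psi(\tau_it)}{1+c\psi(\tau_it)}.$$

**Theorem A** (Couillet, Pascal and Silverstein [1, Theorems 1 and 2]). *Let $n\to\infty$ with $N=N(n)$, and assume:*

- **(A1)** $\limsup\|C_N\|<\infty$.
- **(A2)** $\frac1n\sum_i\tau_i\to1$ *almost surely.*
- **(A3)** *For some $m>0$ and $\beta>1/\phi_\infty$, almost surely $\nu_n([m,\infty))\ge\beta$ for all large $n$.*
- **(A4)** *For all $a>b>0$, almost surely*
$$\limsup_{t\to\infty}\frac{\limsup_n\nu_n((t,\infty))}{\phi(at)-\phi(bt)}=0.$$

*Then almost surely, for all large $n$, the equation $F(\gamma)=1$ has a unique positive root $\gamma$, equation (1) has a unique solution $\hat C_N$, and the iterates $T^k(Z)$ converge to $\hat C_N$ for every $Z\succ0$. Moreover, with $\hat S_N=S(\gamma)$,*

$$\|\hat C_N-\hat S_N\|\to0\quad\text{almost surely.}$$

### 1.2 Previous work

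The only proof of Theorem A that I know is the one in [1]. Kammoun and Alouini [3] extend its method to a signal-plus-noise model, and they retain (A4).

Shorter or quantitative arguments are known for neighbouring problems.

- For samples with independent entries, Couillet, Pascal and Silverstein [2] give a short argument based on the extreme values of $x_i^*\hat C_N^{-1}x_i$. Romanov, Kur and Nadler [6] prove non-asymptotic bounds for several classes of concentrated samples. In both papers all the weights in (1) have the same limit, which fails for general $\tau_i$.
- Zhang, Cheng and Singer [10] and Romanov, Kur and Nadler [6] treat Tyler's estimator, in which the $\tau_i$ cancel.
- Louart and Couillet [4] allow unequal $\tau_i$ and use a contraction argument. They study a regularized estimator, and their contraction comes from the regularization.

### 1.3 What is new

We deduce Theorem A from the following finite-sample statement. Throughout, a *constant* depends only on $u,c_\pm,m,M,\alpha,\beta$, and also on $\lambda$ where indicated.

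**Theorem B.** *Let $0<m\le M$ and $0\le\alpha<1/\phi_\infty<\beta\le1$. Suppose that the $\tau_i$ are deterministic and*

$$\nu_n((M,\infty))\le\alpha,\qquad \nu_n([m,\infty))\ge\beta. \tag{Q}$$

*Then $F(\gamma)=1$ has a unique positive root; put $\hat S_N=S(\gamma)$. There is a constant $K_0$, and for each $\lambda\in(1,2]$ there are constants $\eta(\lambda)>0$ and $n_0(\lambda)$, with the following property.*

*For $n\ge n_0$, with probability at least $1-16ne^{-\eta n}$, equation (1) has a unique solution $\hat C_N$, the iterates $T^k(Z)$ converge to it for every $Z\succ0$, and*

$$\lambda^{-1}\hat S_N\preceq\hat C_N\preceq\lambda\hat S_N,\qquad \hat S_N\preceq K_0C_N. \tag{2}$$

**Proof of Theorem A from Theorem B.** Take $m,\beta$ from (A3), and set $\alpha=1/(2\phi_\infty)$ and $M=\max(m,4\phi_\infty)$. By (A2), (A3) and Markov's inequality, almost surely (Q) holds for all large $n$.

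Fix $\lambda$ and condition on $\tau_1,\dots,\tau_n$. For $n\ge n_0$, the probability that (Q) holds and the conclusion of Theorem B fails is at most $16ne^{-\eta n}$. By Borel–Cantelli, almost surely that conclusion holds for all large $n$. Then (2) gives

$$\|\hat C_N-\hat S_N\|\le(\lambda-1)K_0\|C_N\|.$$

Use (A1) and let $\lambda\downarrow1$ along a sequence. ∎

Thus (A4) is unnecessary, and (A2) serves only to verify (Q).

The main contribution is the proof of Theorem B. It shows that, with high probability,

$$T(S(\lambda\gamma))\succeq S(\lambda\gamma)\qquad\text{and}\qquad T(S(\gamma/\lambda))\preceq S(\gamma/\lambda).$$

Since $T$ preserves order, it has a fixed point between these two barriers. Both barriers are within a factor $\lambda$ of $\hat S_N$.

The following table compares the two proofs.

| Step in [1] | In this paper |
|---|---|
| Reduction to $n$ coupled equations, with a separate existence proof | The two barriers give existence and approximation together |
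| A priori bounds on the solution of those equations | Not needed |
| A deterministic equivalent for a Stieltjes transform, extended to $z=0$ | The identity $\operatorname{tr}(B^{-1}B)=N$ |
| The Bai–Silverstein theorem on eigenvalues outside the support | A crude Gaussian bound, proved in the appendix |
| A contradiction argument along subsequences for bounded $\tau_i$ | A direct comparison (Lemmas 2 and 3) |
| For unbounded $\tau_i$: truncation, a second fixed-point equation, perturbation estimates, a double limit and (A4) | Not needed |

The last row is the longest part of the proof in [1]. There, a strict inequality is extracted from a single extremal sample. The $\tau_i$ of that sample may be so large that $\psi$ is almost flat, and this is what leads to (A4). Here a margin is needed only for the average $F$, and weak monotonicity suffices for each individual sample.

**Borrowed ideas.** The functions $g,v,\psi$ and the formula for $\hat S_N$ come from [1]. Comparison with a one-parameter family appears in [2] for equal weights, and in [1], with a very large parameter, to prove existence. Lemma 1 is a matrix form of the standard argument for monotone subhomogeneous maps, as in Yates [9]. The trace identity in Lemma 2 and the leave-one-out argument in Lemma 4 are classical in random matrix theory; see [7]. All four lemmas are proved below.

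## 2. Proof of Theorem B

Replacing $x_i$ by $C_N^{-1/2}x_i$ transforms $S(t)$, the solutions of (1) and the iterates of $T$ by $Z\mapsto C_N^{-1/2}ZC_N^{-1/2}$. This map preserves $\preceq$, and $F$ is unchanged. So we assume $C_N=I$ and write $x_i=\sqrt{\tau_i}\,z_i$, where $z_i=A_Ny_i$.

If $x=h(s)$, then $s=x/(1-c\phi(x))$ and $\psi(s)=\phi(x)/(1-c\phi(x))$. Hence

$$h(s)=\frac{s}{1+c\psi(s)},\qquad \phi(h(s))=\frac{\psi(s)}{1+c\psi(s)}. \tag{3}$$

With $\kappa=1-c_+\phi_\infty>0$ and $W=\phi_\infty/\kappa$, the same formulas give

$$\kappa s\le h(s)\le s,\qquad \phi(\kappa s)\le\psi(s)\le W. \tag{4}$$

The function $v$ is non-increasing and $\psi$ is increasing. Therefore $S(t)$ is non-increasing in $t$, while $tS(t)=\frac1n\sum_i\psi(\tau_it)z_iz_i^*$ is non-decreasing. For $\lambda>1$ it follows that

$$\lambda^{-1}S(t)\preceq S(\lambda t)\preceq S(t/\lambda)\preceq\lambda S(t). \tag{5}$$

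### Step 1. Two barriers trap the solution

**Lemma 1.** *Suppose $0\prec P\preceq Q$, $T(P)\succeq P$ and $T(Q)\preceq Q$. Then (1) has a unique solution $\hat C$. It satisfies $P\preceq\hat C\preceq Q$, and $T^k(Z)\to\hat C$ for every $Z\succ0$.*

*Proof.* Since $T(P)\succ0$, the $x_i$ span $\mathbb K^N$. So $T$ maps positive definite matrices continuously to positive definite matrices. It preserves order, because matrix inversion and $u$ both reverse order. For $r>1$ and $x\ge0$ we have $u(x/r)<ru(x)$, because $\phi$ is strictly increasing and $u(0)>0$. Thus

$$T(rZ)\prec rT(Z)\qquad(r>1). \tag{6}$$

The iterates $T^k(P)$ increase and stay below $Q$. They therefore converge to a solution $\hat C$ between $P$ and $Q$.

Let $Z,Z'$ be solutions, and let $r$ be the least number with $Z'\preceq rZ$. If $r>1$, then $Z'=T(Z')\preceq T(rZ)\prec rZ$, which contradicts minimality. So $Z'\preceq Z$, and by symmetry $Z'=Z$.

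Given $Z\succ0$, choose $r>1$ with $\hat C/r\preceq Z\preceq r\hat C$. By (6), the iterates of $\hat C/r$ increase and stay below $\hat C$, while those of $r\hat C$ decrease and stay above $\hat C$. Both sequences converge to a solution, hence to $\hat C$, and $T^k(Z)$ lies between them. ∎

### Step 2. When $S(t)$ is a barrier

For weights $w_1,\dots,w_n\ge0$, put

$$B=\frac1n\sum_iw_iz_iz_i^*,\qquad B_j=B-\frac1nw_jz_jz_j^*.$$

When all the $B_j$ are positive definite, put

$$q_j=\frac1Nz_j^*B_j^{-1}z_j,\qquad \Delta=\max_jq_j-\min_jq_j.$$

The next lemma is the key step, and it is deterministic.

**Lemma 2.** *Let $t>0$ and $w_i=\psi(\tau_it)$, and suppose that all $B_j\succ0$.*

1. *If $F(t)>1+W\Delta$, then $T(S(t))\succeq S(t)$.*
2. *If $F(t)<1-W\Delta$, then $T(S(t))\preceq S(t)$.*

*Proof.* The Sherman–Morrison formula gives

$$\frac1Nz_j^*B^{-1}z_j=\frac{q_j}{1+cw_jq_j}. \tag{7}$$

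Let $f_j(q)=w_jq/(1+cw_jq)$, which is non-decreasing and $W$-Lipschitz on $[0,\infty)$. By (7) and the definition of $F$,

$$\frac1n\sum_jf_j(q_j)=\frac1N\operatorname{tr}(B^{-1}B)=1,\qquad \frac1n\sum_jf_j(1)=F(t). \tag{8}$$

Suppose $F(t)>1+W\Delta$. If one $q_j$ exceeded $1$, all of them would exceed $1-\Delta$, and (8) would give $1\ge F(t)-W\Delta$. Hence all $q_j\le1$. Since $B=tS(t)$, equations (7) and (3) give

$$\frac1Nx_j^*S(t)^{-1}x_j=\frac{\tau_jt\,q_j}{1+cw_jq_j}\le\frac{\tau_jt}{1+cw_j}=h(\tau_jt). \tag{9}$$

Apply the non-increasing function $u$. The coefficient of $\frac1nx_jx_j^*$ in $T(S(t))$ is then at least $u(h(\tau_jt))=v(\tau_jt)$, which is its coefficient in $S(t)$. This proves part 1.

Suppose $F(t)<1-W\Delta$. If one $q_j$ were below $1$, all of them would be below $1+\Delta$, and (8) would give $1\le F(t)+W\Delta$. Hence all $q_j\ge1$. The inequality in (9) is reversed, and part 2 follows. ∎

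It remains to show that $F(\lambda^{\pm1}\gamma)$ stays away from $1$ and that $\Delta$ is small.

### Step 3. The function $F$ crosses $1$ with a margin

**Lemma 3.** *Under (Q), the equation $F(\gamma)=1$ has a unique positive root, and it lies between two positive constants $\gamma_-$ and $\gamma_+$. For each $\lambda>1$ there is a constant $\delta=\delta(\lambda)>0$ such that*

$$F(\lambda\gamma)\ge1+\delta,\qquad F(\gamma/\lambda)\le1-\delta.$$

*Proof.* By (3), $F(t)=\frac1n\sum_i\phi(h(\tau_it))$, which is continuous and strictly increasing. By (4) and (Q),

$$\beta\,\phi(\kappa mt)\le F(t)\le\phi(Mt)+\alpha\phi_\infty.$$

The left side tends to $\beta\phi_\infty>1$ as $t\to\infty$. The right side tends to $\alpha\phi_\infty<1$ as $t\to0$. This proves the first assertion.

At least $(\beta-\alpha)n$ of the numbers $\tau_i\gamma$ lie in $J=[m\gamma_-,M\gamma_+]$. The function $h$ is jointly continuous in $(c,s)$, because $g$ is jointly continuous in $(c,x)$ and strictly increasing in $x$. Hence the two positive functions

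$$\phi(h(\lambda s))-\phi(h(s)),\qquad \phi(h(s))-\phi(h(s/\lambda))$$

have a common lower bound $\delta'>0$ on the compact set $[c_-,c_+]\times J$. The remaining terms of $F$ are non-decreasing in $t$, so $\delta=(\beta-\alpha)\delta'$ works. ∎

### Step 4. The numbers $q_j$ are nearly equal

We use two standard bounds, both proved in the appendix. Standard Gaussian vectors are normalized by $\mathbb E\,\xi\xi^*=I$, and are circularly symmetric when $\mathbb K=\mathbb C$.

**(G1)** Let $\xi$ be standard Gaussian in $\mathbb K^d$, let $H\succeq0$ be deterministic, and let $0<\epsilon\le1$. Then $|\xi^*H\xi-\operatorname{tr}H|\le\epsilon d\|H\|$ with probability at least $1-2e^{-d\epsilon^2/8}$.

**(G2)** For each $\rho>0$ there is $K=K(\rho)$ with the following property. Let $k\le n$ and $k-N+1\ge\rho n$, and let $\xi_1,\dots,\xi_k$ be independent standard Gaussian vectors in $\mathbb K^N$. Then $K^{-1}I\preceq\frac1n\sum_{i\le k}\xi_i\xi_i^*\preceq KI$ with probability at least $1-2e^{-n}$.

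Fix $K=K(\beta-c_+)$. This is legitimate because $\beta>1/\phi_\infty>c_+$.

**Lemma 4.** *Let the weights $w_i\ge0$ be deterministic, with $w_i\ge w_->0$ for at least $\beta n$ indices. Let $1/N\le\epsilon\le1/2$. With probability at least $1-8ne^{-N\epsilon^2/8}$, all $B_j\succ0$ and*

$$\Delta\le\frac{18K\epsilon}{w_-},\qquad \frac1n\sum_iz_iz_i^*\preceq2KI.$$

*Proof.* Realize $y_i$ as $\zeta_i/\sqrt{r_i}$, where the $\zeta_i$ are independent standard Gaussian vectors in $\mathbb K^{\bar N}$ and $r_i=\|\zeta_i\|^2/\bar N$. Then $z_i=\xi_i/\sqrt{r_i}$, where $\xi_i=A_N\zeta_i$ is standard Gaussian in $\mathbb K^N$.

Let $\mathcal I=\{i:w_i\ge w_-\}$. Since $|\mathcal I|>N$, each $B_j$ is almost surely invertible. It is also independent of $\xi_j$. Put $p_j=\frac1N\operatorname{tr}B_j^{-1}$.

Apply (G1) to $\zeta_j$ with $H=I$, and to $\xi_j$ with $H=B_j^{-1}$, conditionally on $B_j$. Apply (G2) to each index set $\mathcal I\setminus\{j\}$ and to $\{1,\dots,n\}$. Outside an event of probability at most

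$$4ne^{-N\epsilon^2/8}+2(n+1)e^{-n}\le8ne^{-N\epsilon^2/8},$$

we obtain, for every $j$,

$$|r_j-1|\le\epsilon,\qquad |r_jq_j-p_j|\le\epsilon\|B_j^{-1}\|,$$

$$\frac1n\sum_{i\in\mathcal I\setminus\{j\}}\xi_i\xi_i^*\succeq K^{-1}I,\qquad \frac1n\sum_{i=1}^n\xi_i\xi_i^*\preceq KI.$$

Since $1/2\le r_i\le2$, the last two bounds give $\|B_j^{-1}\|\le L:=2K/w_-$ and $\frac1n\sum_iz_iz_i^*\preceq2KI$. The first two then give

$$|q_j-p_j|\le\frac{|r_jq_j-p_j|+|1-r_j|\,p_j}{r_j}\le4\epsilon L.$$

Finally, $B_j^{-1}-B^{-1}$ has rank at most one and lies between $0$ and $LI$. Thus $0\le p_j-\frac1N\operatorname{tr}B^{-1}\le L/N$ for every $j$. It follows that $\Delta\le8\epsilon L+L/N\le9\epsilon L$. ∎

### Conclusion

Let $\lambda\in(1,2]$, and take $\gamma$ and $\delta$ from Lemma 3. Set

$$w_-=\phi(\kappa m\gamma_-/2),\qquad \epsilon=\min\Big\{\frac12,\ \frac{\delta w_-}{20KW}\Big\},\qquad n_0=\frac1{c_-\epsilon},\qquad \eta=\frac{c_-\epsilon^2}8.$$

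For $t=\lambda\gamma$ and for $t=\gamma/\lambda$, the weights $w_i=\psi(\tau_it)$ satisfy the hypothesis of Lemma 4, by (4) and (Q). So for $n\ge n_0$, with probability at least $1-16ne^{-\eta n}$, its conclusions hold for both values of $t$. In particular, $S(t)\succ0$ and $W\Delta<\delta$ in both cases.

By Lemmas 2 and 3, $T(S(\lambda\gamma))\succeq S(\lambda\gamma)$ and $T(S(\gamma/\lambda))\preceq S(\gamma/\lambda)$. Lemma 1 and (5) now give existence, uniqueness, convergence of the iteration, and

$$\lambda^{-1}\hat S_N\preceq S(\lambda\gamma)\preceq\hat C_N\preceq S(\gamma/\lambda)\preceq\lambda\hat S_N.$$

On the same event,

$$\hat S_N=\frac1{\gamma n}\sum_i\psi(\tau_i\gamma)z_iz_i^*\preceq\frac{2KW}{\gamma_-}I.$$

This proves Theorem B with $K_0=2KW/\gamma_-$, and hence Theorem A. ∎

## 3. Two by-products

**No moments are needed.** Assume (A1), and let the $\tau_i$ be i.i.d. with an arbitrary law $\nu$ on $[0,\infty)$. If $\nu((0,\infty))>1/\phi_\infty$, the strong law of large numbers gives (Q) for all large $n$, with suitable constants. The conclusions of Theorem A therefore hold. This covers multivariate Cauchy samples, which (A2) excludes.

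The threshold cannot be lowered. Multiplying (1) by $Z^{-1}$ and taking the trace gives

$$1=\frac1n\sum_i\phi\Big(\frac1Nx_i^*Z^{-1}x_i\Big)\le\phi_\infty\,\nu_n((0,\infty)).$$

So if $\nu((0,\infty))<1/\phi_\infty$, then almost surely (1) has no solution for large $n$.

Removing (A4) matters even for light tails. For $\phi(x)=\phi_\infty(1-e^{-x})$ and i.i.d. standard exponential $\tau_i$, (A2) and (A3) hold, but (A4) fails with $a=3$ and $b=2$.

**A rate.** Assume (A1), that almost surely (Q) holds for all large $n$, and that $\phi$ is continuously differentiable with $\phi'>0$ on $(0,\infty)$. Then

$$\|\hat C_N-\hat S_N\|=O\Big(\sqrt{\tfrac{\log n}{n}}\Big)\quad\text{almost surely.}$$

Indeed, $(\phi\circ h)'=(\phi'/g')\circ h$ is positive and continuous in $(c,s)$ on $[c_-,c_+]\times[m\gamma_-/2,\,2M\gamma_+]$. So in Lemma 3 we may take $\delta(\lambda)=b(\lambda-1)$ for all $\lambda\in(1,2]$, with a constant $b>0$. For large $n$, run the concluding argument with

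$$\epsilon=5\sqrt{\tfrac{\log n}{N}},\qquad \lambda=1+\frac{20KW\epsilon}{b\,w_-}.$$

By Lemma 4 the failure probability is at most $16n^{-17/8}$. This is summable, so Borel–Cantelli and (2) give the claim.

## Appendix. The two Gaussian bounds

A standard Gaussian scalar $\omega$ satisfies

$$\mathbb E\,e^{\theta|\omega|^2}\le(1-2\theta)^{-1/2}\qquad\text{for all }\theta<1/2. \tag{10}$$

This is an equality in the real case. In the complex case the left side is $(1-\theta)^{-1}$, and $(1-\theta)^2\ge1-2\theta$.

**Proof of (G1).** By scaling and invariance, take $H$ diagonal with $\|H\|=1$. For $|\theta|\le1/4$, the right side of (10) is at most $e^{\theta+2\theta^2}$. Hence

$$\mathbb E\exp\Big(\pm\frac\epsilon4\big(\xi^*H\xi-\operatorname{tr}H\big)\Big)\le e^{d\epsilon^2/8}.$$

By Markov's inequality, each tail has probability at most $e^{d\epsilon^2/8-d\epsilon^2/4}=e^{-d\epsilon^2/8}$. ∎

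**Proof of (G2).** Let $X$ be the matrix with columns $\xi_1,\dots,\xi_k$, and let $G=XX^*/n$. Since $k\ge N$, the matrix $G$ is almost surely invertible. Write $R_d$ for the squared norm of a standard Gaussian vector in $\mathbb K^d$.

The number $nG_{11}$ is the squared norm of the first row of $X$, so it has the law of $R_k$. By the Schur complement formula, $n/(G^{-1})_{11}$ is the squared distance from that row to the span of the other $N-1$ rows, so it has the law of $R_{k-N+1}$. By invariance, the same laws hold for $n\,a^*Ga$ and $n/(a^*G^{-1}a)$, for any unit vector $a$.

Markov's inequality and (10), with $\theta=1/4$ and $\theta=-K/2$ respectively, give

$$\mathbb P(a^*Ga>K/2)\le2^{n/2}e^{-Kn/8},\qquad \mathbb P(a^*G^{-1}a>K/2)\le e^n(1+K)^{-\rho n/2}.$$

Choose $K=K(\rho)$ so large that both bounds are at most $(81e)^{-n}$.

We finish with the usual net argument (see [8]). By volume comparison, the unit sphere of $\mathbb K^N$ has a $\frac14$-net $\mathcal N$ with at most $9^{2N}\le81^n$ points. For $H\succeq0$, the triangle inequality gives $\|H^{1/2}\|\le\frac43\max_{a\in\mathcal N}\|H^{1/2}a\|$, and hence $\|H\|\le2\max_{a\in\mathcal N}a^*Ha$. A union bound over $\mathcal N$ shows that $\|G\|\le K$ and $\|G^{-1}\|\le K$ with probability at least $1-2e^{-n}$. ∎
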